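# A short proof that split spin local models are flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pappas and Rapoport conjectured, and J. Yang proved, that the spin local models of the split group $\mathrm{GO}_{2n}$ are flat with reduced special fibre, at every parahoric level and in every odd residue characteristic. We give a short proof. A truncated exponential identifies the basic matrix schemes with open subsets of intersections of unions of affine Schubert varieties, so they are reduced by Frobenius splitting. A counting argument with arcs on a circle proves topological flatness. No tableaux, straightening laws or earlier results on orthogonal local models are needed.

## 1. Introduction

Let $F$ be a complete discretely valued field with ring of integers $\mathcal O$, uniformizer $\pi$, and residue field $k$ of characteristic $p>2$. Let $(V,\psi)$ be a split nondegenerate symmetric bilinear space of dimension $2n\ge 2$ over $F$. The Hodge star (§2.1) has eigenspaces $\wedge^n_\pm V\subset\wedge^nV$.

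A *self-dual chain* $\mathcal L$ is a nonempty set of lattices in $V$ that is totally ordered by inclusion and stable under $\Lambda\mapsto\pi^{\pm1}\Lambda$ and $\Lambda\mapsto\Lambda^\vee=\{x:\psi(x,\Lambda)\subset\mathcal O\}$. Fix such a chain and a sign $\epsilon$.

The *spin local model* $M=M^\epsilon_{\mathcal L}$ is the projective $\mathcal O$-scheme whose $R$-points are the families $(\mathcal F_\Lambda\subset\Lambda\otimes R)_{\Lambda\in\mathcal L}$ satisfying the following conditions.

- **LM1.** $\mathcal F_\Lambda$ is locally a direct summand of rank $n$.
- **LM2.** $\mathcal F_{\Lambda^\vee}$ is the annihilator of $\mathcal F_\Lambda$.
- **LM3.** An inclusion $\Lambda\subset\Lambda'$ maps $\mathcal F_\Lambda$ into $\mathcal F_{\Lambda'}$, and $\pi:\Lambda\cong\pi\Lambda$ identifies $\mathcal F_\Lambda$ with $\mathcal F_{\pi\Lambda}$.
- **LM4.** The line $\det\mathcal F_\Lambda$ lies in the image of $(\wedge^n\Lambda\cap\wedge^n_\epsilon V)\otimes R\to\wedge^n\Lambda\otimes R$.

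**Theorem.** *For all $n$, $\mathcal L$ and $\epsilon$, the scheme $M$ is flat over $\mathcal O$ and its special fibre is geometrically reduced.*

### Previous work

Flatness was conjectured by Pappas and Rapoport [PR2, Conjecture 8.1]. Topological flatness was proved by Smithling [Sm] at Iwahori level and by Yang [Y1] at all levels. The Theorem is due to Yang [Y2], who treats $n\ge4$ and notes that smaller $n$ can be checked by hand.

The quasi-split, non-split case is treated in [YZZ]. Lourenço, Richarz, Viehmann and Wedhorn [LRVW] give moduli descriptions of v-sheaf local models for general groups. These imply topological flatness statements but do not address the scheme structure. To my knowledge, Yang's is the only previous proof of the Theorem.

Yang follows Görtz's strategy [G1, G2]. Using [Y1] and Frobenius splitting of affine Schubert varieties, the problem is reduced to the reducedness of one matrix scheme, called $Z$ in §3. This is the hard step of [Y2]. It uses a straightening law for orthogonal bideterminants over $\mathbb Z[1/2]$ and the King–Welsh bases of complex representations of $\mathrm O(N)$ and $\mathrm{SO}(N)$. It then passes to characteristic $p$ using resolutions, Cohen–Macaulayness of Schubert varieties, and a variant of Hironaka's lemma.

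### What is new

We keep Görtz's reduction to a single lattice and, in coordinate-free form, Yang's chart (§4). We replace the two long parts of the proof.

1. **Reducedness of $Z$ (§3).** Taken separately, the conditions $X^*X=0$ and $XX^*=0$ describe ordinary Schubert varieties. The map $\xi\mapsto1+\xi+\xi^2/2$ sends both loci into one affine flag variety. Their intersection is then reduced by the same splitting theorem that Görtz's reduction already requires.
2. **Topological flatness (§5).** We prove this directly, for all levels at once, so [Y1] is not needed.

The main external inputs are the three general facts in §2.2. We do not recover the explicit bases that [Y2] obtains as a by-product.

The map in (1) is in the spirit of Lusztig's embedding of the nilpotent cone in the affine Grassmannian [Lu]. In (2), the idea of moving upwards by reflections comes from [KR] and [Sm]. The new point is a count showing that a suitable reflection exists.

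## 2. Preliminaries

There is a complete discrete valuation ring over $\mathcal O$ with uniformizer $\pi$ and residue field $\bar k$. The formation of $M$ commutes with this faithfully flat extension. **We therefore assume that $k$ is algebraically closed.** We use the following principle repeatedly.

**(R)** A closed subscheme of a reduced $k$-scheme of finite type that contains all its $k$-points is the whole scheme.

### 2.1. Linear algebra

A *quadratic space* is a split nondegenerate symmetric bilinear space $Q$, of even dimension $2m$, over a field of characteristic $\neq2$. *Isotropic* means totally isotropic. A *Lagrangian* is an isotropic subspace of dimension $m$. A *hyperbolic basis* is a basis $(e_a)$, $a\in\{\pm1,\dots,\pm m\}$, with $\psi(e_a,e_b)=\delta_{a,-b}$.

For a set $S$ of indices, put $e_S=\bigwedge_{a\in S}e_a$ and $S^\perp=\{a:-a\notin S\}$. Call $S$ *transversal* if $S=S^\perp$, that is, if it contains exactly one element of each pair $\pm a$.

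The Hodge star is the involution $\star$ of $\wedge^mQ$, unique up to sign, such that
$$y\wedge x=\psi(x,\star y)\,\omega$$
for some generator $\omega$ of $\det Q$. It commutes with $\mathrm{SO}(Q)$, and its eigenspaces are $\wedge^m_\pm Q$. It has the following elementary properties (cf. [PR2, §7.1]).

- We have $\star e_S=\pm e_{S^\perp}$.
- The determinant of a Lagrangian is an eigenline. We call the eigenvalue its *sign*. The sign distinguishes the two components of the smooth scheme of Lagrangians. An isotropic subspace of dimension $<m$ lies in Lagrangians of both signs.
- In particular, a transversal set has a sign. Replacing one element $a$ by $-a$ changes it.
- If $Q=Q_1\perp Q_2$ with $\dim Q_i=2m_i$, then $\star$ acts on the summand $\wedge^{m_1}Q_1\otimes\wedge^{m_2}Q_2$ as $\pm\star\otimes\star$. Indeed, these two involutions are proportional by the defining formula.

**Lemma 1.** *For $j\le m$, the determinants of isotropic $j$-planes span $\wedge^jQ$. Hence those of Lagrangians of sign $\alpha$ span $\wedge^m_\alpha Q$.*

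*Proof.* For $b\ne\pm a$, the sum
$$(e_a+e_b)\wedge(e_{-a}-e_{-b})+(e_a+e_{-b})\wedge(e_{-a}-e_b)$$
equals $2e_a\wedge e_{-a}$ plus four terms $\pm e_{\pm a}\wedge e_{\pm b}$. So $e_a\wedge e_{-a}$ is a combination of determinants of isotropic planes in $\langle e_{\pm a},e_{\pm b}\rangle$.

If $|S|\le m$, the pairs $\pm a$ contained in $S$ can be matched with distinct pairs $\pm b$ disjoint from $S$. Substituting for each factor $e_a\wedge e_{-a}$ of $e_S$ gives the required expression. ∎

### 2.2. Three standard facts

Number a self-dual chain increasingly as $(\Lambda_z)_{z\in\mathbb Z}$. Then $\Lambda_{z+r}=\pi^{-1}\Lambda_z$ and $\Lambda_z^\vee=\Lambda_{c-z}$ for some integers $r$ and $c$. The *type* of the chain consists of $r$, $c$ and the dimensions $d_z$ of $\Lambda_{z+1}/\Lambda_z$.

**Fact A** ([BT]; see also [AN]). *Any two self-dual chains in $V$ have a common adapted hyperbolic basis: every lattice in either chain has the form $\bigoplus_a\pi^{h_a}\mathcal Oe_a$.*

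This is the statement that two facets of the building lie in a common apartment.

Next, fix a quadratic space $\mathbf V$ of dimension $\ge4$ over $k((t))$, and a type. Let $\mathrm{Fl}$ be the ind-scheme whose $R$-points are the chains $(L_z)$ of $R[[t]]$-lattices with $L_{z+r}=t^{-1}L_z$, $L_z^\vee=L_{c-z}$, and $L_{z+1}/L_z$ locally free of rank $d_z$ over $R$. Let $\mathcal I$ be an Iwahori subgroup of the loop group of $\mathrm{SO}(\mathbf V)$. It is connected, and it can be chosen to fix any given self-dual chain.

**Fact B** (Faltings; Pappas–Rapoport). *A finite scheme-theoretic intersection of reduced, $\mathcal I$-stable, closed subschemes of finite type in $\mathrm{Fl}$ is reduced.*

This is the usual consequence of Frobenius splitting. As $p\neq2$, each connected component of $\mathrm{Fl}$ is a partial affine flag variety of $\mathrm{Spin}(\mathbf V)$ ([RZ, Appendix to Chapter 3], [PR1, §§5–6]). In each component, the given subschemes are unions of Schubert varieties inside one large Schubert variety. That variety is Frobenius split compatibly with all its Schubert subvarieties ([Fa], [PR1, Theorem 8.4 and §9]). Unions and intersections of compatibly split subschemes are compatibly split, hence reduced [BK, Proposition 1.2.1].

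Finally, let $\mathcal Q=G/P$ be a flag variety of a semisimple group over $k$, and fix a Borel subgroup.

**Fact C** (Ramanathan [Ra, §3]; see [BK, Theorem 2.3.10 and Lemma 1.1.8]). *The product $\mathcal Q\times\mathcal Q$ has a Frobenius splitting compatible with the diagonal $\Delta$ and with $Y\times\mathcal Q$ for every Schubert variety $Y$.*

Ramanathan deduced that Schubert varieties are linearly defined. We repeat his argument because we need it for unions.

**Lemma 2.** *Let $\mathcal O_{\mathcal Q}(1)$ be ample. A reduced union $Y\subset\mathcal Q$ of Schubert varieties is cut out, as a scheme, by sections of $\mathcal O_{\mathcal Q}(1)$.*

*Proof.* Let $\mathcal J$ be the ideal of $Y$, and let $\mathcal K$ be the ideal of the compatibly split subscheme $\Delta\cup(Y\times\mathcal Q)$. There is an exact sequence
$$0\to\mathcal K\to\mathcal J\boxtimes\mathcal O_{\mathcal Q}\to\Delta_*\mathcal J\to0.$$
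By [BK, Theorem 1.2.8], $H^1(\mathcal K(1,d))=0$ for $d\ge1$. Hence
$$H^0(\mathcal J(1))\otimes H^0(\mathcal O_{\mathcal Q}(d))\to H^0(\mathcal J(d+1))$$
is surjective. Taking $d$ large shows that $\mathcal J(1)$ is globally generated. ∎

## 3. The matrix scheme

Let $U$ and $W$ be quadratic spaces of dimension $2m\ge2$ over $k$, each with a chosen star. Put $H=\operatorname{Hom}(U,W)$, and write $X^*$ for the adjoint of $X\in H$. Using the form on $U$, we regard $\wedge^jX$ as an element of $\wedge^jU\otimes\wedge^jW$.

Taking graphs makes $H$ an open subscheme of $\mathrm{Gr}(2m,U\oplus W)$. The component in $\wedge^{2m-j}U\otimes\wedge^jW$ of the Plücker vector of the graph is $\wedge^jX$, up to the isomorphism $\wedge^jU\cong(\wedge^jU)^*\cong\wedge^{2m-j}U$. For $j=m$ this isomorphism is a multiple of $\star$.

**Proposition 3.** *The subscheme $Z\subset H$ defined by*
$$X^*X=0,\qquad XX^*=0,\qquad\wedge^{m+1}X=0,\qquad(\star\otimes\star)(\wedge^mX)=\wedge^mX$$
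*is reduced.*

To treat several cases together, we allow a third "sign" $\circ$ that imposes no condition: $\wedge^m_\circ=\wedge^m$, and every Lagrangian has sign $\circ$. For $\alpha,\beta\in\{+,-,\circ\}$ define closed subschemes of $H$ by
$$
\begin{aligned}
N_\alpha&:\quad X^*X=0,\quad\wedge^{m+1}X=0,\quad\wedge^mX\in\wedge^mU\otimes\wedge^m_\alpha W,\\
N'_\beta&:\quad XX^*=0,\quad\wedge^{m+1}X=0,\quad\wedge^mX\in\wedge^m_\beta U\otimes\wedge^mW.
\end{aligned}
$$
The $k$-points of $N_\alpha$ are the maps with image in a Lagrangian $P\subset W$ of sign $\alpha$. The $k$-points of $N'_\beta$ are the maps that vanish on a Lagrangian $P'\subset U$ of sign $\beta$.

Such one-sided null cones have been studied by other methods [HJPS, Lo], and we claim no novelty for the next statement.

**Lemma 4.** *The schemes $N_\alpha$ and $N'_\beta$ are reduced.*

*Proof.* By the symmetry $X\leftrightarrow X^*$, it suffices to treat $N_\alpha$. Forget the form on $U$. Give $T=(U\oplus U^*)\perp W$ the form in which $U$ and $U^*$ are dual isotropic subspaces. Let $\mathcal Q$ be the Grassmannian of isotropic $2m$-planes in $T$, with its Plücker line bundle. Since $2m<\frac12\dim T$, it is a flag variety of $\mathrm{SO}(T)$.

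The map $(\wedge^{2m}T)^*\to H^0(\mathcal Q,\mathcal O_{\mathcal Q}(1))$ is injective by Lemma 1. In characteristic zero it is bijective by Borel–Weil. The dimension of the target is independent of the characteristic by Kempf vanishing, so the map is bijective over $k$ too.

Let $Y\subset\mathcal Q$ be the reduced subscheme of planes contained in $U\oplus P$ for some Lagrangian $P\subset W$ of sign $\alpha$. It is closed because $P$ ranges over a projective scheme. It is stable under the parabolic subgroup fixing $U$, so it is a union of Schubert varieties. By Lemma 2, $Y$ is the scheme-theoretic intersection of $\mathcal Q$ with the linear span of $Y$.

Consider the planes in $Y$ of the form $U_0\oplus W_0$ with $U_0\subset U$ and $W_0\subset W$. By Lemma 1, the span of $Y$ contains
$$\bigoplus_{j<m}\bigl(\wedge^{2m-j}U\otimes\wedge^jW\bigr)\ \oplus\ \bigl(\wedge^mU\otimes\wedge^m_\alpha W\bigr).$$
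The equations of $N_\alpha$ say that the graph of $X$ is isotropic in $T$ and has its Plücker vector in this subspace. So $N_\alpha$ is a closed subscheme of $Y\cap H$. The latter is open in $Y\subset\mathrm{Gr}(2m,U\oplus W)$, hence reduced. The two have the same $k$-points, and (R) applies. ∎

The next lemma is the main step.

**Lemma 5.** *The scheme-theoretic intersection $N_\alpha\cap N'_\beta$ is reduced.*

*Proof.* Give $\mathbf V=U((t))\oplus W((t))$ the form $\psi_U\perp t\psi_W$. Put
$$\lambda=U[[t]]\oplus W[[t]],\qquad\text{so that}\qquad\lambda^\vee=U[[t]]\oplus t^{-1}W[[t]].$$
Let $\mathrm{Fl}$ parametrize the lattices $L$ with $tL^\vee\subset L\subset L^\vee$ and $L^\vee/L$ of rank $2m$. Define reduced closed subschemes of $\mathrm{Fl}$ by
$$
\begin{aligned}
\Omega&=\{L:\ L\subset\lambda+t^{-1}P\ \text{ for some Lagrangian }P\subset W\text{ of sign }\alpha\},\\
\Omega'&=\{L:\ L\supset t\lambda^\vee+P'\ \text{ for some Lagrangian }P'\subset U\text{ of sign }\beta\}.
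\end{aligned}
$$
They are of finite type, because duality turns a one-sided bound on $L$ into a two-sided bound. An Iwahori subgroup fixing $\lambda$ acts on $\lambda^\vee/\lambda\cong W$ and $\lambda/t\lambda^\vee\cong U$ through the special orthogonal groups. It therefore preserves $\Omega$ and $\Omega'$. By Fact B, $\Omega\cap\Omega'$ is reduced.

On this intersection we have $t\lambda^\vee\subset L\subset\lambda^\vee$. Identify $\lambda^\vee/t\lambda^\vee=U\oplus t^{-1}W$ with $U\oplus W$. Then $L\mapsto\bar L=L/t\lambda^\vee$ embeds $\Omega\cap\Omega'$ as a closed subscheme of $\mathrm{Gr}(2m,U\oplus W)$. Each of its $k$-points satisfies $P'\subset\bar L\subset U\oplus P$ for some $P,P'$ as above. If $\bar L$ is the graph of $X$, this says that $X(P')=0$ and $\operatorname{im}X\subset P$. Thus every $k$-point of the reduced scheme $\Omega\cap\Omega'\cap H$ lies in $N_\alpha\cap N'_\beta$. By (R), it remains to prove the inclusion of schemes
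$$N_\alpha\cap N'_\beta\subset\Omega\cap\Omega'\cap H.\tag{1}$$

For $X\in H(R)$, define a skew-adjoint $R((t))$-linear operator $\xi$ by
$$\xi u=t^{-1}Xu,\qquad\xi w=-X^*w\qquad(u\in U,\ w\in W).$$
The scheme $\{XX^*X=0\}$ contains both $N_\alpha$ and $N'_\beta$. On it $\xi^3=0$, so
$$g_X=1+\xi+\tfrac12\xi^2$$
is an isometry with inverse $g_{-X}$. We obtain a morphism
$$f:\{XX^*X=0\}\to\mathrm{Fl},\qquad X\mapsto g_X\lambda.$$

Let $X$ be a $k$-point.

- If $\operatorname{im}X\subset P$, then $X^*P=0$. So $\xi$ and $g_X$ preserve the lattice $\lambda+t^{-1}P$, which contains $\lambda$. Hence $g_X\lambda\subset\lambda+t^{-1}P$.
- If $X(P')=0$, then $\operatorname{im}X^*\subset P'$. So $\xi$ and $g_X^{\pm1}$ preserve the lattice $t\lambda^\vee+P'$, which lies in $\lambda$. Hence $g_X\lambda\supset t\lambda^\vee+P'$.

Since $N_\alpha$ and $N'_\beta$ are reduced by Lemma 4, $f$ maps them into $\Omega$ and $\Omega'$ as schemes. It therefore maps $N_\alpha\cap N'_\beta$ into $\Omega\cap\Omega'$.

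Finally, let $X\in(N_\alpha\cap N'_\beta)(R)$ for any $k$-algebra $R$. Then $\xi^2=0$, so $g_X\lambda$ is generated by the vectors $u+t^{-1}Xu$ and $w-X^*w$. Their images in $(U\oplus W)\otimes R$ are $(u,Xu)$ and $(-X^*w,0)$. These span the graph of $X$, because $XX^*=0$. So $f$ restricts to the graph embedding on $N_\alpha\cap N'_\beta$, which proves (1). ∎

*Proof of Proposition 3.* Work in the coordinate ring of $N_\circ\cap N'_\circ$, which is reduced by Lemma 5. For $\alpha,\beta\in\{+,-\}$, let $J_{\beta\alpha}$ be the ideal generated by the coordinates of the component of $\wedge^mX$ in $\wedge^m_\beta U\otimes\wedge^m_\alpha W$. At a $k$-point, $\wedge^mX$ is either zero or spans $\det(\operatorname{im}X^*)\otimes\det(\operatorname{im}X)$, with both images Lagrangian. So at most one of its four components is nonzero.

The ideal of $Z$ is $J=J_{+-}+J_{-+}$. The ideal $J+J_{--}$ defines $N_+\cap N'_+$, so it is radical by Lemma 5. Hence
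$$\sqrt J=J+(\sqrt J\cap J_{--}).$$
At every $k$-point, either $J$ or $J_{--}$ vanishes. Thus $\sqrt J\cap J_{--}=0$, and $\sqrt J=J$. ∎

## 4. The special fibre is reduced

For $\Lambda\in\mathcal L$, let $M_\Lambda$ be the spin local model of the subchain $\{\pi^h\Lambda,\pi^h\Lambda^\vee\}_{h\in\mathbb Z}$.

**Proposition 6.** *The special fibre $M_{\Lambda,k}$ is reduced.*

*Proof.* **Step 1: normalization.** A point of $M_\Lambda$ is determined by $\mathcal F=\mathcal F_\Lambda$. Write $\mathcal F^{\mathrm{ann}}$ for its annihilator. The wedge product gives an isomorphism $\wedge^n\Lambda\cong\wedge^n\Lambda^\vee$ that takes $\det\mathcal F$ to $\det\mathcal F^{\mathrm{ann}}$. It is a scalar multiple of $\star$. So LM4 for $\Lambda$ is equivalent to LM4 for $\Lambda^\vee$.

Multiplying $\psi$ by a power of $\pi$ changes neither $\star$ nor $M_\Lambda$. We may thus assume $\pi\Lambda\subset\Lambda^\vee\subset\Lambda$. Put
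$$E=\Lambda/\pi\Lambda,\qquad E_1=\Lambda^\vee/\pi\Lambda,\qquad W=E/E_1.$$
The forms $\psi$ and $\pi\psi$ induce nondegenerate forms on $E_1$ and $W$ respectively.

By Fact A, there is a hyperbolic basis such that $\Lambda$ is spanned by $\pi^{-1}e_1,\dots,\pi^{-1}e_m$ and the remaining $e_a$. Then $\dim W=2m$ and $\dim E_1=2n-2m$. Exchanging $\Lambda$ with $\Lambda^\vee$ and rescaling $\psi$ exchanges these two dimensions. So we may assume $2m\le n$.

**Step 2: the conditions on the special fibre.** The transition maps are the composites $E\to W\cong W^*\to E^*$ and $E^*\to E_1^*\cong E_1\to E$. So LM3 says:

(i) the image of $\mathcal F$ in $W$ is isotropic;

(ii) the image of $\mathcal F^{\mathrm{ann}}$ in $E_1^*\cong E_1$ is isotropic.

To rewrite LM4, let $G_j\subset\wedge^n\Lambda$ be spanned by the wedges of basis vectors of $\Lambda$ with exactly $j$ indices in $\{\pm1,\dots,\pm m\}$. From $\star e_S=\pm e_{S^\perp}$ we get $\star G_j=\pi^{m-j}G_{2m-j}$. Hence $\wedge^n\Lambda\cap\wedge^n_\epsilon V$ consists of the sums
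$$\sum_{j<m}(x_j+\epsilon\star x_j)+x_m,\qquad x_j\in G_j,\quad\star x_m=\epsilon x_m.$$
For $j<m$, the term $\star x_j$ vanishes modulo $\pi$.

Let $\Phi_j\subset\wedge^nE$ be the image of $\wedge^{n-j}E_1\otimes\wedge^jE$. With a suitable choice of sign for the star of $E_1$, condition LM4 becomes:

(iii) $\det\mathcal F$ lies in $\Phi_m$, and its image in $\Phi_m/\Phi_{m-1}=\wedge^{n-m}E_1\otimes\wedge^mW$ lies in the $+1$-eigenspace of $\star\otimes\star$.

If $m=0$, these conditions define one component of the smooth scheme of Lagrangians in $E_1$. Assume from now on that $m\ge1$.

**Step 3: a chart around any point.** Let $\mathcal F_0$ be a $k$-point. By (ii), the orthogonal complement of $\mathcal F_0\cap E_1$ in $E_1$ is isotropic. Its dimension is at least $n-2m$, so it contains a subspace $K$ of dimension $n-2m$. Write $E_1=(K\oplus K')\perp U$, with $K'$ isotropic and dual to $K$. Then $\dim U=2m$.

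Since $\mathcal F_0\cap E_1\subset K\oplus U$, we have $\mathcal F_0\cap K'=0$. The subspaces $\mathcal F_0\oplus K'$ and $E_1$ have the same dimension, so they have a common complement in $E$. Identify it with $W$. Then $\mathcal F_0$ lies in the open chart of $\mathrm{Gr}(n,E)$ consisting of graphs of maps
$$\begin{pmatrix}A&B\\C&X\end{pmatrix}:K\oplus U\longrightarrow K'\oplus W.$$

On this chart, the image of $\mathcal F^{\mathrm{ann}}$ in $E_1$ is spanned by the vectors $y-A^*y-B^*y$ for $y\in K$, and $C^*w+X^*w$ for $w\in W$. So (ii) reads
$$A+A^*=BB^*,\qquad C=XB^*,\qquad XX^*=0.$$
Given these equations, (i) reads $X^*X=0$. Thus (i) and (ii) define
$$\{X^*X=0,\ XX^*=0\}\times\mathbb A,$$
where $\mathbb A$ is the affine space with coordinates $B$ and $A-A^*$.

**Step 4: condition (iii) cuts out $Z\times\mathbb A$.** Consider the component of the Plücker vector of $\mathcal F$ in $\det K\otimes\wedge^{2m}(U\oplus W)$. It is the Plücker vector of the graph of $X$. By §2.1, the projection
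$$\wedge^{n-m}E_1\to\det K\otimes\wedge^mU\cong\wedge^mU$$
commutes with the stars, for a suitable choice of sign on $U$. So (iii) implies $\wedge^{m+1}X=0$ and $(\star\otimes\star)(\wedge^mX)=\wedge^mX$. Our chart of $M_{\Lambda,k}$ is therefore a closed subscheme of $Z\times\mathbb A$.

Conversely, let $\mathcal F$ be a $k$-point of $Z\times\mathbb A$. Its image in $W$ is $\operatorname{im}X$. If $\operatorname{rk}X<m$, then $\det\mathcal F\subset\Phi_{m-1}$ and (iii) holds.

If $\operatorname{rk}X=m$, then $\det\mathcal F\subset\Phi_m$, with image $\det(\mathcal F\cap E_1)\otimes\det(\operatorname{im}X)$ in $\Phi_m/\Phi_{m-1}$. Both subspaces are Lagrangian by (i) and (ii), so this image is an eigenline of $\star\otimes\star$. Its eigenvalue is $+1$, because its projection to $\wedge^mU\otimes\wedge^mW$ is nonzero and has eigenvalue $+1$. So (iii) holds again.

By Proposition 3 and (R), the chart equals $Z\times\mathbb A$ and is reduced. ∎

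**Proposition 7.** *The special fibre $M_k$ is reduced.*

*Proof.* If $n=1$, each $M_{\Lambda,k}$ is a reduced point, and $M_k$ is a closed subscheme of a product of these. For $n\ge2$ we use Görtz's argument [G1, §4.5].

Write the chain $(\Lambda_z)$ in an adapted hyperbolic basis and replace $\pi$ by $t$. This gives a chain $(\lambda_z)$ over $k((t))$ with $\lambda_z/t\lambda_z=\Lambda_z/\pi\Lambda_z$, compatibly with transition maps, periodicity and pairings. Let $\mathrm{Fl}$ parametrize chains of the same type for the form $t^{-1}\psi$.

For an $R$-point of $M_k$, let $L_z\subset\lambda_z\otimes_{k[[t]]}R[[t]]$ be the inverse image of $\mathcal F_{\Lambda_z}$. Conditions LM2 and LM3 become the duality and chain conditions defining $\mathrm{Fl}$. This embeds $M_k$ as a closed subscheme of $\mathrm{Fl}$. In the same way, $M_{\Lambda,k}$ embeds in the ind-scheme $\mathrm{Fl}_\Lambda$ attached to the subchain. If $\rho_\Lambda:\mathrm{Fl}\to\mathrm{Fl}_\Lambda$ is the forgetful map, the definitions give a finite scheme-theoretic intersection
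$$M_k=\bigcap_\Lambda\rho_\Lambda^{-1}(M_{\Lambda,k}).$$

The map $\rho_\Lambda$ is smooth and projective. Indeed, restoring the forgotten lattices amounts to choosing isotropic flags in two successive quotients of the subchain, and these quotients carry nondegenerate symmetric forms. So each $\rho_\Lambda^{-1}(M_{\Lambda,k})$ is of finite type, and is reduced by Proposition 6.

An Iwahori subgroup fixing $(\lambda_z)$ acts on each $E_1$ and $W$ through special orthogonal groups, so it preserves (i)–(iii). Fact B now applies. ∎

## 5. Topological flatness

Let $M^{\mathrm{fl}}\subset M$ be the scheme-theoretic closure of the generic fibre.

**Proposition 8.** *Every $k$-point of $M$ lies in $M^{\mathrm{fl}}$.*

*Proof.* **Step 1: arcs.** By periodicity, index the spaces $\bar\Lambda_z=\Lambda_z/\pi\Lambda_z$ by the circle $\mathbb Z/r$. Duality acts on it by the reflection $z^\vee=c-z$.

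A hyperbolic basis adapted to $\mathcal L$ gives each $\bar\Lambda_z$ a basis indexed by $\{\pm1,\dots,\pm n\}$. For each index $a$, exactly one of the $r$ maps $\bar\Lambda_z\to\bar\Lambda_{z+1}$ kills the $a$-th basis vector, say the map with $z=j_a$. The others send it to the $a$-th basis vector.

A *coordinate point* is a family of coordinate subspaces $\mathcal F_z\subset\bar\Lambda_z$ satisfying LM1–LM3. Let $S_z$ be the index set of $\mathcal F_z$, and put $A_a=\{z:a\in S_z\}$. The three conditions say:

- $|S_z|=n$;
- $S_{z^\vee}=S_z^\perp$, or equivalently, $A_{-a}$ is the complement of $A_a^\vee$;
- each $A_a$ is empty, the whole circle, or a cyclic interval ending at $j_a$.

Call $A_a$ an *arc* if it is neither empty nor the whole circle. Then $S_z\setminus S_{z-1}$ consists of the indices whose arcs start at $z$.

Call an index set *forbidden* if it is transversal of sign $-\epsilon$. Call a coordinate point *good* if no $S_z$ is forbidden.

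Given a $k$-point of $M$, the inverse images of the $\mathcal F_z$ in the $\Lambda_z$ form a second self-dual chain. By Fact A, the point is a coordinate point for some adapted basis. It is good by LM4, because for forbidden $S$ the $e_S$-coordinate vanishes on $\wedge^n_\epsilon V$.

It therefore suffices to show that every good coordinate point $\mathcal F$ lies in $M^{\mathrm{fl}}$. We use descending induction on $\sum_a|A_a|^2$, which is at most $2nr^2$. If there are no arcs, all $S_z$ equal one transversal set $S$ of sign $\epsilon$. The submodules $\Lambda_z\cap\langle e_a:a\in S\rangle_F$ then give an $\mathcal O$-point of $M$ lifting $\mathcal F$.

**Step 2: a move.** Otherwise, choose a shortest arc $A_a$ and represent it by an interval of integers $[i,j]$. Call an index $b\neq\pm a$ a *candidate* if $A_b$ is an arc starting in $[i+1,j+1]$.

For a candidate $b$, write $A_b=[i_b,j_b]$ with $i<i_b\le j+1$, and put $D=[i,i_b-1]\subset A_a$. Minimality gives $|A_a|\le|A_b|$ and $|D|\le|A_a|\le|A_{-b}|=r-|A_b|$. Hence
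$$j_b-r<i\le j<j_b.\tag{2}$$
In particular, $D$ is disjoint from $A_b$ on the circle.

Transfer $D$ from $A_a$ to $A_b$, and transfer $D^\vee$ from $A_{-b}$ to $A_{-a}$. These four intervals change only at their initial ends. The result is a coordinate point $\mathcal F^b$, with index sets $S^b_z$. Each transfer moves points from an arc to one that is at least as long, so the sum of the squared lengths increases strictly.

*We claim that $\mathcal F^b\in M^{\mathrm{fl}}$ implies $\mathcal F\in M^{\mathrm{fl}}$.* Rescale the hyperbolic basis by powers of $\pi$ so that $e_a$ and $e_b$ are primitive in $\Lambda_i$. By (2), $e_a$ is primitive in $\Lambda_z$ exactly for $j-r<z\le j$, and $e_b$ exactly for $j_b-r<z\le j_b$.

Let $\nu$ send $e_b$ to $e_a$ and kill the other basis vectors. Since $j<j_b$, it preserves every $\Lambda_z$. So does its adjoint $\nu^*$, which sends $e_{-a}$ to $e_{-b}$. Thus the elements
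$$u(\gamma)=1+\gamma(\nu-\nu^*)\in\mathrm{SO}(V),\qquad\gamma\in\mathcal O,$$
act on $M$ and on $M^{\mathrm{fl}}$.

In the period $j_b-r<z\le j_b$, the map $\nu$ is nonzero on $\bar\Lambda_z$ exactly when $z\le j$, and $b\in S^b_z$ exactly when $z\ge i$. For $z\in[i,j]$, we have $a\notin S_z^b$ exactly when $z\in D$. So $\nu$ fails to preserve $\mathcal F^b_z$ exactly for $z\in D$. Dually, $\nu^*$ fails to preserve it exactly for $z\in D^\vee$.

Now let the residue of $\gamma$ tend to $\infty$ in $\mathbb P^1_k$. The limit of $u(\gamma)\mathcal F^b$ is obtained by replacing $b$ by $a$ for $z\in D$, and $-a$ by $-b$ for $z\in D^\vee$. This limit is $\mathcal F$, which proves the claim.

It remains to find a candidate $b$ for which $\mathcal F^b$ is good. We write $S-a+b$ for $(S\setminus\{a\})\cup\{b\}$.

**Step 3: there is a candidate.** Since $a\in S_j\setminus S_{j+1}$, some arc starts at $j+1$. Suppose there is no candidate. Then this arc is $A_{-a}$, and no other arc starts in $[i+1,j+1]$.

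It follows that $S_z$ is constant on $[i,j]$. Also $A_a^\vee$, being the complement of $A_{-a}$, equals $[i,j]$. Hence $S_j^\perp=S_{j^\vee}=S_j$. Now $S_j$ and $S_{j+1}=S_j-a+(-a)$ are transversal sets of opposite signs. One of them is forbidden, a contradiction.

**Step 4: some candidate gives a good point.** Let there be $s\ge1$ candidates. Suppose that for each candidate $b$, some $S^b_z$ is forbidden.

Such a $z$ lies in $D\cup D^\vee$, because $S^b_z\ne S_z$. As $S^b_{z^\vee}=(S^b_z)^\perp=S^b_z$, we may take $z\in D$. Then $z\notin D^\vee$. Otherwise $S_z$ would arise from $S_z^b$ by the two sign changes $b\mapsto-b$ and $-a\mapsto a$, and would be forbidden.

Each candidate $b$ thus has a *witness* $z$, meaning that
$$i\le z<i_b\qquad\text{and}\qquad S_z-a+b\ \text{ is forbidden}.$$
We make two observations about a witness $z$.

1. *The set $S_z$ determines $b$.* Indeed, $S_z-a$ has exactly two transversal completions, and their signs are opposite.
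2. *Every arc starting in $(z,j+1]$ belongs to a candidate.* The arc $A_a$ does not start there. If $A_{-a}$ started there, the $|A_a|$ points preceding its start would lie outside $A_{-a}$, and $z$ would be among them. But $-a\in S_z$, since $S_z-a+b$ is transversal.

Choose one witness for each candidate. By the first observation, their sets $S_z$ are pairwise distinct. Order the witnesses as $z_1<\dots<z_s$, and let $b$ be the candidate with witness $z_s$.

Since the sets are distinct, an arc starts in each of the $s-1$ intervals $(z_1,z_2],\dots,(z_{s-1},z_s]$. The arc $A_b$ starts in $(z_s,j+1]$. By the second observation, these $s$ arcs account for all the candidates, and $A_b$ is the only arc starting in $(z_s,j+1]$.

Thus $S_{j+1}\subset S_{z_s}\cup\{b\}$. Since $a\notin S_{j+1}$, we get $S_{j+1}=S_{z_s}-a+b$. This set is forbidden, contradicting the goodness of $\mathcal F$.

So some $\mathcal F^b$ is good. It lies in $M^{\mathrm{fl}}$ by induction, and then so does $\mathcal F$ by Step 2. ∎

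## 6. Proof of the Theorem

The special fibre $M_k$ is reduced by Proposition 7. By Proposition 8 and (R), we have $M^{\mathrm{fl}}_k=M_k$.

The ideal $\mathcal T$ of $M^{\mathrm{fl}}$ is the $\pi$-power torsion in $\mathcal O_M$, and we have just shown that $\mathcal T\subset\pi\mathcal O_M$. If $\pi x$ is torsion then so is $x$, so $\mathcal T=\pi\mathcal T$. Since $M$ is noetherian, a power of $\pi$ kills $\mathcal T$. Hence $\mathcal T=0$, and $M$ is flat over $\mathcal O$. ∎
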